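\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Var}{\mathrm{Var}_{\mu_1}}
\newcommand{\gap}{\mathrm{gap}}
\allowdisplaybreaks

\begin{document}
\title{Unadjusted sampling schemes on submanifolds\\ without discretization bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Free energy calculations require averages with respect to the conditional
probability measure on a level set of a map $\xi:\R^d\to\R^k$. Zhang proposed a
scheme for this task that needs neither second derivatives of $\xi$ nor a
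Metropolis step, and proved that its bias is of order one in the step-size $h$.
Schemes of order two have since been constructed in related settings. We show
that the discretization bias can be removed completely. In every codimension we
construct an implicit scheme which discretizes the same diffusion, uses only first
derivatives of $\xi$, has no accept--reject step, and is exactly reversible with
respect to the conditional measure. For $C^2$ data and bounded measurable
observables, both the bias and the mean square error of the running average up to
time $T$ are $\mathcal O(1/T)$, uniformly for small $h$. For smooth data we find
the sharp constant. Stopping the implicit solver after finitely many iterations
gives schemes of arbitrarily high order.
\end{abstract}

\section{Introduction}\label{sec-intro}
In molecular dynamics and in statistics, conditioning a Gibbs measure on the value
of a reaction coordinate $\xi:\R^d\to\R^k$, $1\le k<d$, leads to averages of the form
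\begin{equation}\label{mu1}
 \overline f=\int_\Sigma f\,d\mu_1,\qquad
 d\mu_1=\frac1Z e^{-\beta U}\big[\det(\nabla\xi^T\nabla\xi)\big]^{-\frac12}d\nu,
 \qquad \Sigma=\xi^{-1}(\mathbf 0).
\end{equation}
Here $\beta>0$, $U$ is a potential, $\nabla\xi$ is the $d\times k$ Jacobian matrix,
$\nu$ is the Euclidean surface measure and $Z$ normalizes $\mu_1$. Given a positive
definite matrix field $a=\sigma\sigma^T$, put
\begin{equation}\label{generator}
 \Psi=\nabla\xi^Ta\nabla\xi,\qquad P=\id-a\nabla\xi\Psi^{-1}\nabla\xi^T,\qquad
 \mathcal L=\frac{e^{\beta U}}{\beta}\sum_{i,j}
 \frac{\partial}{\partial x_i}\Big(e^{-\beta U}(Pa)_{ij}\frac{\partial}{\partial x_j}\Big).
\end{equation}
Extending \cite{CLV}, Zhang \cite[Section 2]{Zhang} showed that $\mathcal L$
generates a diffusion on $\Sigma$ and is symmetric in $L^2(\mu_1)$. His numerical
scheme makes an Euler--Maruyama step of size $h$ in $\R^d$ and returns to $\Sigma$
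by the map $\Theta$, the long time limit of the flow
$\dot\varphi=-(a\nabla\xi\,\xi)(\varphi)$. For the running average
$\widehat f_n=\frac1n\sum_{l=0}^{n-1}f(x^{(l)})$ of a smooth function $f$, with $T=nh$,
his main theorem \cite[Theorem 2]{Zhang} gives
\begin{equation}\label{old}
 |\E\widehat f_n-\overline f|\le C\Big(h+\frac1T\Big),\qquad
 \E|\widehat f_n-\overline f|^2\le C\Big(h^2+\frac1T\Big),
\end{equation}
and the almost sure bound $Ch+\mathcal O(T^{-1/2+\alpha})$ for every $\alpha>0$.
Optimizing over $h$ yields a mean square error of order $n^{-2/3}$. The scheme is
attractive because it is unadjusted, that is, it has no Metropolis step, and because
it avoids the determinant in \eqref{mu1} and the second derivatives of $\xi$.

The non-reversible variant of Sharma and Zhang \cite{SZ} lowers the asymptotic
variance and is also of order one. Laurent and Vilmart \cite{LV} derived order
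conditions for the measure $e^{-\beta U}d\nu$ on hypersurfaces and constructed a
scheme of order two. Busnot Laurent and Mac\'e \cite{BLM} recently gave intrinsic
schemes of order two on Riemannian manifolds. To our knowledge, two is the highest
order constructed so far for the overdamped dynamics on a general submanifold.
Extrapolation \cite{TT} can raise the order but leaves a bias. This suggests two
questions.

\smallskip
(Q1) \textit{Can an unadjusted discretization of $\mathcal L$ that uses only first
derivatives of $\xi$ have no discretization bias at all?}

\smallskip
(Q2) \textit{What accuracy is possible if each step consists of finitely many explicit
stages followed by the projection $\Theta$?}

\smallskip
We answer (Q1) affirmatively with the following scheme. Define
\[
 H(x,p)=V(x)+\tfrac12p^Ta(x)p,\qquad V=U-\tfrac1{2\beta}\ln\det a,\qquad
 \tau=\tfrac\beta2\sqrt h .
\]
Given $x=x^{(l)}\in\Sigma$, draw a standard Gaussian vector $\eta\in\R^d$ and an
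independent exponential variable $\zeta$ with mean one, and set
\begin{equation}\label{draw}
 p=\beta^{-\frac12}\sigma(x)^{-T}\eta,\quad E=H(x,p)+\frac\zeta\beta,\quad
 \lambda=(\Psi^{-1}\nabla\xi^Ta)(x)\,p,\quad t=\min\{\tau,E^{-2}\}.
\end{equation}
Then solve, for $q,q',z,y\in\R^d$, $\gamma\in\R^k$ and $s>0$,
\begin{subequations}\label{scheme}
\begin{align}
 q&=p+\nabla\xi(x)\gamma-s\nabla_xH(x,q), & z&=x+s\,a(x)q,\label{s1}\\
 q'&=2\nabla\xi(z)\lambda-q, & z&=y+s\,a(y)q',\qquad \xi(y)=\mathbf 0,\label{s2}\\
 s&=t\big(E-\tfrac12H(x,q)-\tfrac12H(y,q')\big),\label{s3}
\end{align}
\end{subequations}
and put $x^{(l+1)}=y$. The solution is selected by a fixed-point iteration which,
for small $h$, converges for every value of $(\eta,\zeta)$.
Theorem~\ref{thm-exact} shows that this Markov chain is reversible with respect to
$\mu_1$. Theorem~\ref{thm-main} gives, for every bounded measurable $f$,
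\begin{equation}\label{new}
 |\E\widehat f_n-\overline f|\le \frac{C\|f\|_\infty}T,\qquad
 \E|\widehat f_n-\overline f|^2\le \frac{C\|f\|_\infty^2}T,
\end{equation}
with $C$ independent of $h$, together with a Gaussian tail bound and an iterated
logarithm bound. Thus $h$ can be kept fixed, and the rate $n^{-2/3}$ becomes $n^{-1}$.
For smooth data the scheme is consistent with $\mathcal L$, so that $T$ has the same
meaning in \eqref{old} and \eqref{new}, and the rate $1/T$ is sharp
(Proposition~\ref{prop-weak} and Corollary~\ref{cor-gap}). Concerning (Q2),
Theorem~\ref{thm-finite} shows that $2\kappa+1$ iterations give order $\kappa$, for
every $\kappa$, and that for fixed $h$ the bias decays exponentially in the number of
iterations.

Let us explain the idea. As in slice sampling \cite{Neal}, it is enough to find a
volume-preserving involution of each sublevel set $\{H<E\}$. A symplectic integrator
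preserves volume, but its energy error can take it out of this set, and this is what a
Metropolis step corrects. In \eqref{s3} the internal step $s$ is instead proportional
to the remaining energy. It tends to zero at the boundary of $\{H<E\}$, so the boundary
is never crossed. Since \eqref{s3} is a stationarity condition for a generating
function, volume is still preserved. The determinant in \eqref{mu1} comes from the
Gaussian variable $\lambda$, whose energy is $\frac12\lambda^T\Psi(x)\lambda$.
Differentiating this energy would require $\nabla^2\xi$. Our generating function
contains $\lambda\cdot\xi(z)$ in its place, at a point $z$ off the submanifold. This
substitution causes no bias, because the set that is preserved depends only on the
limit $s\to0$.

Several ingredients come from earlier work. Momentum resampling is taken from Hybrid
Monte Carlo \cite{Duane}, the multiplier $\gamma$ from SHAKE and RATTLE
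\cite{Andersen}, and the Gaussian representation of a determinant from lattice field
theory \cite{WP}. Kane, Marsden and Ortiz \cite{KMO} treat the time step as an unknown
of a variational integrator in order to conserve a discrete energy; see also the time
transformations in \cite{Hairer}. The path $x\to z\to y$ resembles the Hug integrator
\cite{LS,AS}, which conserves $\xi$ only approximately. The rejection-free method of
Romero and Ortiz \cite{RO} in $\R^d$ follows exact trajectories of a piecewise constant
approximation of the potential. Metropolis-adjusted samplers on submanifolds
\cite{ZHG,LRS,LSZ} have no discretization bias either, and they achieve this through an
acceptance test and a reverse projection check. What is new here, as far as we know,
is the step-size equation \eqref{s3} as a mechanism for exact invariance, and its
realization for $\mu_1$ with first derivatives only.

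Section~\ref{sec-inv} constructs the involution. Section~\ref{sec-err} states the error
estimates, Section~\ref{sec-ex} contains two examples, and Section~\ref{sec-con}
concludes. The remaining proofs are in Appendices~\ref{app-a} and~\ref{app-b}.
The following assumptions are in force throughout.

\begin{assump}
$U:\R^d\to\R$ and $\sigma:\R^d\to\R^{d\times d}$ are $C^2$, and $\sigma(x)$ is
invertible for every $x$.
\end{assump}
\begin{assump}
$\xi$ is $C^2$, the set $\Sigma$ is nonempty, compact and connected, and $\nabla\xi$
has rank $k$ on $\Sigma$.
\end{assump}
We say that the data are \emph{smooth} if $U,\sigma,\xi$ are $C^\infty$. Unless stated
otherwise, the constants $c,C>0$ and those in $\mathcal O(\cdot)$ depend only on
$U,\sigma,\xi,\beta$. We write $m=d-k$.

\section{A measure-preserving involution on energy sublevel sets}\label{sec-inv}
In this section we solve \eqref{scheme} and prove that the resulting chain preserves
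$\mu_1$. Coefficients without an argument are evaluated at $x$. Recall that $P$ is a
projection onto $T_x\Sigma$, that $Pa=aP^T$, and that the kernel of $P^T$ is the range
of $\nabla\xi$. With $\lambda$ as in \eqref{draw} we have $\nabla\xi\lambda=(\id-P^T)p$.
Hence the reflected momentum $\bar p=2\nabla\xi\lambda-p$ satisfies
\begin{equation}\label{reflect}
 \bar p=-P^Tp+\nabla\xi\lambda,\qquad H(x,\bar p)=H(x,p).
\end{equation}

For now, let $E$ and $t$ be arbitrary real parameters, and put
\[
 \mathcal S_E=\{(x,p)\in\Sigma\times\R^d: H(x,p)<E\},\qquad
 R=(1+|E|)^{\frac12},\qquad \epsilon=|t|R^3 .
\]
By compactness there is a constant $C_0$ such that $|p|$, $|\lambda|$ and $|2Pap|$ are
at most $C_0R$ on $\mathcal S_E$, for all $E$. Fix $(x,p)\in\mathcal S_E$. We take as
unknowns $s$ and $u=(q,w)$, where $w$ stands for $(y-x)/s$, in the convex set
\[
 \mathcal B_E=\{(u,s): |q|\le2C_0R,\ |w|\le 2C_0R,\ |s|\le1/R\}.
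\]
Define the following functions of $(u,s)$:
\begin{gather*}
 z=x+s\,aq,\qquad y=x+sw,\qquad q'=2\nabla\xi(z)\lambda-q,\qquad
 e=a(2\nabla\xi\lambda-q)-a(y)q',\\
 \varrho=\int_0^1\big[\nabla\xi(x+\alpha sw)-\nabla\xi(x)\big]^Tw\,d\alpha,\qquad
 F=E-\tfrac12H(x,q)-\tfrac12H(y,q'),\\
 G_1=-sP^T\nabla_xH(x,q)-\tfrac12\nabla\xi\Psi^{-1}(\nabla\xi^Te+\varrho),\qquad
 G=(G_1,\,2aG_1+e).
\end{gather*}
For $s\ne0$ we have $\varrho=\xi(y)/s-\nabla\xi^Tw$, so no integral needs to be computed.

\begin{lemma}\label{lem-equiv}
Let $u_0=(p,2Pap)$. For $s\neq0$, the system \eqref{scheme} holds for some $\gamma$ if
and only if $u=u_0+G(u,s)$ and $s=tF(u,s)$.
\end{lemma}
\begin{proof}
The equation $z=y+s\,a(y)q'$ says that $w=aq-a(y)q'$, that is,
\begin{equation}\label{w-eq}
 w=2a(q-\nabla\xi\lambda)+e .
\end{equation}
The first equation in \eqref{s1} holds for some $\gamma$ exactly when
$P^T(q-p)=-sP^T\nabla_xH(x,q)$. Given \eqref{w-eq} and $\Psi\lambda=\nabla\xi^Tap$, the
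constraint $\xi(y)=\mathbf 0$ reads $2\nabla\xi^Ta(q-p)+\nabla\xi^Te+\varrho=0$, which is
equivalent to
\[
 (\id-P^T)(q-p)=-\tfrac12\nabla\xi\Psi^{-1}(\nabla\xi^Te+\varrho).
\]
These two conditions together are $q=p+G_1$. Then \eqref{w-eq} becomes
$w=2Pap+2aG_1+e$. Finally, \eqref{s3} is $s=tF$.
\end{proof}

We solve these equations by iterating the map
\begin{equation}\label{iteration}
 \mathcal T(u,s)=\big(u_0+G(u,\tilde s),\,\tilde s\big),\qquad \tilde s=tF(u,s),
\end{equation}
starting from $(u_0,0)$. Let $y_N$ be the value of $x+sw$ after $N$ iterations.

\begin{prop}\label{prop-solve}
There are $\epsilon_0,C_1>0$ with $C_1\epsilon_0\le\frac12$ such that the following
holds whenever $(x,p)\in\mathcal S_E$ and $\epsilon<\epsilon_0$.
\begin{enumerate}
\item $\mathcal T$ has a unique fixed point $(u,s)$ in $\mathcal B_E$, and $y=x+sw$
satisfies $|y_N-y|\le C\epsilon(C_1\epsilon)^N$.
\item The fixed point satisfies
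\begin{gather}
 R|s|\le C\epsilon,\qquad |u-u_0|\le C|s|R^2,\qquad
 \big|s-t(E-H(x,p))\big|\le C\epsilon|s|,\label{s-est}\\
 |y-x|\le C\epsilon,\qquad y=x+2t\,(E-H(x,p))\,Pap+\mathcal O(\epsilon^2).\label{y-est}
\end{gather}
Moreover, $s$ has the sign of $t$, and $y\in\Sigma$.
\item The fixed point is a $C^1$ function of $(x,p,E,t)$ whose derivatives are bounded
by a polynomial in $R$. For smooth data the same is true for derivatives of every order.
\end{enumerate}
\end{prop}
The proof is in Appendix~\ref{app-a}. From now on, the solution of \eqref{scheme}
means this fixed point. For $t>0$ we define
\begin{equation}\label{phi}
 \Phi(x,p)=(y,p'),\qquad p'=P(y)^T\big(q'+s\nabla_xH(y,q')\big)+\nabla\xi(y)\lambda .
\end{equation}
The momentum $p'$ is needed only in the analysis.

\begin{prop}\label{prop-inv}
If $\epsilon_0$ is small enough and $0<tR^3<\epsilon_0$, then $\Phi$ is a $C^1$
involution of $\mathcal S_E$ which preserves the measure
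$d\omega=[\det(\nabla\xi^T\nabla\xi)]^{-\frac12}\,d\nu(x)\,dp$.
\end{prop}
\begin{proof}
\emph{Step 1: $\Phi$ maps $\mathcal S_E$ into itself.}
By \eqref{s-est}, $q-p=\mathcal O(sR^2)$, while $y-x$ and $z-x$ are $\mathcal O(sR)$.
Hence $q'=\bar p+\mathcal O(sR^2)$. Since $P$ and $\nabla\xi$ are Lipschitz on $\Sigma$,
\eqref{reflect} and \eqref{phi} give $p'=\bar p+\mathcal O(sR^2)$ as well. Therefore
$H(y,p')=H(x,p)+\mathcal O(sR^3)$, and \eqref{s-est} yields
\[
 t\big(E-H(y,p')\big)=s\big(1+\mathcal O(\epsilon)\big)>0 .
\]

\emph{Step 2: $\Phi$ is an involution.}
By \eqref{phi}, the value of $\lambda$ associated with $(y,p')$ is the same as that
associated with $(x,p)$, and for some $\gamma'\in\R^k$
\begin{equation}\label{reverse}
 q'=p'+\nabla\xi(y)\gamma'-s\nabla_xH(y,q').
\end{equation}
The other equations in \eqref{scheme} are symmetric under
$(x,q)\leftrightarrow(y,q')$. Thus $(q',q,z,x,\gamma',s)$ solves \eqref{scheme} with data
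$(y,p')$. Since $(x,\bar p)\in\mathcal S_E$, we have
$|q'|\le C_0R+C\epsilon R\le2C_0R$, so $(q',-w,s)\in\mathcal B_E$. By
Lemma~\ref{lem-equiv} and uniqueness, this is the fixed point for $(y,p')$. The
resulting position is $x$, and by \eqref{s1} the resulting momentum is
$P^T(q+s\nabla_xH(x,q))+\nabla\xi\lambda=p$.

\emph{Step 3: $\Phi$ preserves $\omega$.}
Let $x=X(\theta)$ be a $C^2$ chart of $\Sigma$ and put $\pi=DX^Tp\in\R^m$. The linear map
$p\mapsto(\pi,\lambda)$ has the matrix $(DX,\ a\nabla\xi\Psi^{-1})^T$. Subtracting tangent
vectors from the columns of $a\nabla\xi\Psi^{-1}$ turns this block into
$\nabla\xi(\nabla\xi^T\nabla\xi)^{-1}$. So the determinant has absolute value
$[\det(DX^TDX)/\det(\nabla\xi^T\nabla\xi)]^{1/2}$. It follows that $(\theta,\pi,\lambda)$
are $C^1$ coordinates in which $d\omega=d\theta\,d\pi\,d\lambda$. With such coordinates at
both $x$ and $y$, the map $\Phi$ has the form
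$(\theta,\pi,\lambda)\mapsto(\theta',\pi',\lambda)$.

Fix $\lambda$ and consider the function of $(x,y,z,q,q',s)$ given by
\[
 W=q\cdot(z-x)-sH(x,q)+q'\cdot(z-y)-sH(y,q')-2\lambda\cdot\xi(z)+2Es-s^2/t .
\]
At a solution of \eqref{scheme}, its partial derivatives in $q$, $q'$, $z$ and $s$ vanish.
By \eqref{s1} and \eqref{reverse}, the remaining ones are
$\nabla_xW=-p-\nabla\xi(x)\gamma$ and $\nabla_yW=-p'-\nabla\xi(y)\gamma'$. Evaluate $W$
along the solution, as a $C^1$ function of $(\theta,\pi)$. Since $x$ and $y$ move in
$\Sigma$, we obtain
\[
 dW=-\pi\cdot d\theta-\pi'\cdot d\theta' .
\]
Take the exterior derivative in the sense of distributions. The rule
$d(\phi_1\,d\phi_2)=d\phi_1\wedge d\phi_2$ holds for $C^1$ functions by mollification, so
$\sum_id\pi_i'\wedge d\theta_i'=-\sum_id\pi_i\wedge d\theta_i$. The $m$th exterior power of
this identity shows that $|\det\partial(\theta',\pi')/\partial(\theta,\pi)|=1$. The
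Jacobian matrix of $\Phi$ is block triangular, hence its determinant is $\pm1$. As $\Phi$
is a $C^1$ diffeomorphism by Step 2, it preserves $\omega$.
\end{proof}

We return to the choice $t=\min\{\tau,E^{-2}\}$. If $\tau\le1$, then by treating the cases
$|E|\le\tau^{-1/2}$ and $|E|>\tau^{-1/2}$ separately we get
\begin{equation}\label{eps}
 \epsilon\le\min\{\tau R^3,\ 2^{3/2}\tau^{1/4}\}\qquad\text{for all }E\in\R .
\end{equation}
So $\epsilon<\epsilon_0$ for all $E$ once $h\le h_0$. The constant $h_0\in(0,1]$ will be
decreased finitely many times below. The cutoff is active only when $|E|>\tau^{-1/2}$,
which has probability at most $Ce^{-c\tau^{-1/2}}$. Let $Q$ denote the transition kernel
of the scheme \eqref{draw}--\eqref{scheme}.

\begin{thm}\label{thm-exact}
For $0<h\le h_0$, the scheme is well defined for every $x\in\Sigma$, $\eta\in\R^d$ and
$\zeta>0$, and $Q$ is reversible with respect to $\mu_1$.
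\end{thm}
\begin{proof}
Let $x$ have law $\mu_1$. By \eqref{draw}, the density of $(x,p,E)$ with respect to
$d\omega\,dE$ is proportional to
\[
 e^{-\beta U(x)}\cdot(\det a)^{\frac12}e^{-\frac\beta2p^Tap}\cdot
 e^{-\beta(E-H(x,p))}\mathbf 1_{\{H(x,p)<E\}}
 =e^{-\beta E}\,\mathbf 1_{\mathcal S_E}(x,p).
\]
Given $E$, the parameter $t$ is fixed and the law of $(x,p)$ is a multiple of
$\omega|_{\mathcal S_E}$. By Proposition~\ref{prop-inv}, $(x,y)$ and $(y,x)$ therefore have
the same law.
\end{proof}

\section{Error estimates for the sampling scheme}\label{sec-err}
Throughout this section $0<h\le h_0$, $T=nh$, and $x^{(0)}\in\Sigma$ is arbitrary. All
proofs are in Appendix~\ref{app-b}. The first result says that the chain mixes in
$\mathcal O(1/h)$ steps.

\begin{prop}\label{prop-mix}
For every bounded measurable $f$ and every $l\ge0$,
$\|Q^lf-\overline f\|_\infty\le Ce^{-clh}\|f\|_\infty$.
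\end{prop}

Our main result follows from it.

\begin{thm}\label{thm-main}
Let $f:\Sigma\to\R$ be measurable with $\|f\|_\infty\le1$, and let $\widehat f_n$ be computed
from the scheme \eqref{draw}--\eqref{scheme}. With constants independent of $h$, $n$, $f$
and $x^{(0)}$, the following estimates hold.
\begin{enumerate}
\item $|\E\widehat f_n-\overline f|\le C/T$.
\item $\E|\widehat f_n-\overline f|^2\le C/T$.
\item $\mathbf P(|\widehat f_n-\overline f|>r)\le Ce^{-cTr^2}$ for all $r>0$.
\item $\limsup_{n\to\infty}(T/\ln\ln T)^{\frac12}\,|\widehat f_n-\overline f|\le C$ almost surely.
\end{enumerate}
\end{thm}
The restriction $h\le h_0$ loses nothing in comparison with \eqref{old}, since those bounds
are trivial when $h$ is bounded away from zero. Next we relate the scheme to the diffusion.

\begin{prop}\label{prop-weak}
Suppose the data are smooth. There are linear operators $\mathcal A_j$ on $C^\infty(\Sigma)$
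such that, for all $\kappa\ge1$ and $\psi\in C^\infty(\Sigma)$,
\[
 \Big\|Q\psi-\psi-\sum_{j=1}^\kappa h^j\mathcal A_j\psi\Big\|_\infty\le C_{\kappa,\psi}\,h^{\kappa+1}.
\]
Moreover, $\mathcal A_1=\mathcal L$ and $\int_\Sigma\mathcal A_j\psi\,d\mu_1=0$ for all $j$.
\end{prop}

For smooth data, let $K>0$ be the smallest nonzero eigenvalue of $-\mathcal L$, which is the
best constant in the Poincar\'e inequality. Write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|_2$ for the inner product and norm of $L^2(\mu_1)$. Let $\gap(Q)$ be the infimum of
$\langle\phi,\phi-Q\phi\rangle$ over functions of mean zero and norm one. The following
corollary removes the terms $h^2$ and $h/T$ from the bound in \cite[Corollary 2]{Zhang}.

\begin{corollary}\label{cor-gap}
Suppose the data are smooth. Then $\gap(Q)/h\to K$ as $h\to0$. For every $A>1$, all $h$ below
a threshold depending on $A$, and all bounded measurable $f$,
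\[
 \E|\widehat f_n-\overline f|^2\le\frac{2A\Var(f)}{KT}+\frac{C\|f\|_\infty^2}{T^2}.
\]
If $\mathcal Lf=-Kf$, then
$\lim_{h\to0}\lim_{n\to\infty}T\,\E|\widehat f_n-\overline f|^2=2\Var(f)/K$, so the leading
term cannot be improved.
\end{corollary}

So far \eqref{scheme} has been solved exactly, just as $\Theta$ is evaluated exactly in
\eqref{old}. We now stop the iteration \eqref{iteration} after $N\ge1$ steps and set
\begin{equation}\label{truncated}
 x^{(l+1)}=\Theta(y_N).
\end{equation}
By Proposition~\ref{prop-solve} and \eqref{eps}, $y_N$ always lies in a small neighborhood of
$\Sigma$, where $\Theta$ is well defined.

\begin{thm}\label{thm-finite}
Let $\widehat f_n$ be computed from the scheme \eqref{truncated}.
\begin{enumerate}
\item Suppose the data and $f$ are smooth, $\kappa\ge1$ is an integer, and $N=2\kappa+1$. Then,
with $C$ depending on $f$ and $\kappa$ but not on $h$ or $n$,
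\[
 |\E\widehat f_n-\overline f|\le C\Big(h^\kappa+\frac1T\Big),\qquad
 \E|\widehat f_n-\overline f|^2\le C\Big(h^{2\kappa}+\frac1T\Big).
\]
\item Fix $h$ and a Lipschitz function $f$. There are $C,\alpha>0$, depending on $h$ and $f$
but not on $N$ or $n$, such that
\[
 |\E\widehat f_n-\overline f|\le C\Big(2^{-\alpha N}+\frac1n\Big),\qquad
 \E|\widehat f_n-\overline f|^2\le C\Big(4^{-\alpha N}+\frac1n\Big).
\]
\end{enumerate}
\end{thm}

\begin{remark}[Computational cost]
Each step evaluates $\nabla U$ and the first derivatives of $a$ once, at $x^{(l)}$, and needs
one factorization of $\Psi(x^{(l)})$. Each iteration \eqref{iteration} then takes at most two
evaluations of each of $\xi$, $\nabla\xi$, $V$ and $a$. By the second part of
Theorem~\ref{thm-finite}, a root mean square error $r$ is reached with $\mathcal O(r^{-2})$
steps of $\mathcal O(\ln(1/r))$ iterations each, whereas \eqref{old} calls for
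$\mathcal O(r^{-3})$ steps. The price, compared with \cite{Zhang}, is that values of $V$ and
linear solves with $\Psi$ are used.
\end{remark}

\section{Examples}\label{sec-ex}
\subsubsection*{Example 1: The term $h$ in \eqref{old} is really present}
This example shows that a change of scheme is necessary. Take $d=2$, $\beta=1$, $\sigma=\id$,
$\xi=\frac12(|x|^2-1)$ and $U=x_1\xi(x)$. Then $\mu_1$ is uniform on the circle, and the scheme
of \cite{Zhang} maps $x$ to the unit vector $x'$ in the direction of $(1-hx_1)x+\sqrt{2h}\,\eta$.
The angle from $x$ to $x'$ has a symmetric law. The mean of its cosine is
$1-h'+bh'^2+\mathcal O(h'^3)$, where $h'=h/(1-hx_1)^2$ and $b$ is a constant. Hence
\[
 \E[x_1'\,|\,x]-x_1=-(h-bh^2)\,x_1-2h^2x_1^2+\mathcal O(h^3).
\]
Under an invariant measure of that scheme, the left side has mean zero, and $x_1^2$ has mean
$\frac12+\mathcal O(h)$ by \eqref{old}. So $x_1$ has mean $-h+\mathcal O(h^2)$, although its
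mean under $\mu_1$ is zero.

\subsubsection*{Example 2: How the determinant is produced}
For illustration we set compactness aside and take $d=2$, $\sigma=\id$, $U=0$ and
$\xi=b(x_1)x_2$ with $b>0$. Equations \eqref{s1}--\eqref{s2} give $q_2=q_2'=b(z_1)\lambda$ and
\[
 z_1=x_1+sp_1,\qquad -q_1'=p_1-2s\lambda^2(bb')(z_1),\qquad y_1=z_1-sq_1' .
\]
This is a Verlet step of length $2s$ for the potential $\frac12\lambda^2b^2$. The Boltzmann
factor of that potential, integrated over $\lambda$, is proportional to $1/b$, as is the
conditional density. On $\Sigma$ the quantity $b'$ is a second derivative of $\xi$, but the
scheme obtains it from $\nabla\xi$ at the point $z\notin\Sigma$.

\section{Conclusions}\label{sec-con}
The conditional measure on a compact level set can be sampled without discretization bias by
an unadjusted scheme that uses only first derivatives of $\xi$. The sampling error then has
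the same order as for the diffusion itself, and truncating the solver gives schemes of any
prescribed order.

Some questions remain. We have not tracked the dependence of $h_0$ and of the constants on $d$
and $k$. We have also made no numerical experiments, and we do not claim that the scheme is
faster in practice than the Metropolis-adjusted methods of \cite{ZHG,LRS,LSZ}. Finally, it
would be interesting to find an exact version of the non-reversible scheme in \cite{SZ}.

\appendix
\section{Proof of Proposition~\ref{prop-solve}}\label{app-a}
On $\mathcal B_E$, the points $y$ and $z$ stay within a distance of $\Sigma$ that does not
depend on $E$. Hence $\xi$, $V$, $a$ and their first two derivatives are bounded at all points
where they are evaluated. We have
\[
 q'=\mathcal O(R),\quad \partial_uq'=\mathcal O(1),\quad \partial_sq'=\mathcal O(R^2),\qquad
 e=[a(x)-a(y)]q'+2a(x)[\nabla\xi(x)-\nabla\xi(z)]\lambda .
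\]
From these formulas and the definition of $\varrho$, each of $e$, $\varrho$ and
$s\nabla_xH(x,q)$ is $\mathcal O(|s|R^2)$, has $u$-derivative $\mathcal O(|s|R)$, and has
$s$-derivative $\mathcal O(R^2)$. Together with the definition of $F$, this gives on
$\mathcal B_E$
\begin{equation}\label{GF}
\begin{aligned}
 |G|&\le C|s|R^2, & |\partial_uG|&\le C|s|R, & |\partial_sG|&\le CR^2,\\
 |F|&\le CR^2, & |\partial_uF|&\le CR, & |\partial_sF|&\le CR^3 .
\end{aligned}
\end{equation}
Thus $R|\tilde s|\le C\epsilon$ and $|G(u,\tilde s)|\le C\epsilon R$. For small $\epsilon_0$,
$\mathcal T$ therefore maps $\mathcal B_E$ into its interior. In the norm
$\|(u,s)\|=|u|/R+R|s|$, the estimates \eqref{GF} give
\[
 R|d\tilde s|\le C\epsilon\|(du,ds)\|,\qquad
 R^{-1}|dG(u,\tilde s)|\le C|\tilde s||du|+CR|d\tilde s|\le C\epsilon\|(du,ds)\| .
\]
So $\mathcal T$ has Lipschitz constant at most $C_1\epsilon\le\frac12$, and it has a unique
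fixed point. This point lies within distance $C\epsilon$ of $(u_0,0)$. The map
$(u,s)\mapsto sw$ is $C$-Lipschitz on $\mathcal B_E$ in the same norm, which proves the first
assertion.

The first two bounds in \eqref{s-est} follow from \eqref{GF}. By \eqref{reflect},
$F(u_0,0)=E-H(x,p)$, and
\[
 |F(u,s)-F(u_0,0)|\le CR|u-u_0|+CR^3|s|\le CR^3|s| .
\]
Multiplying by $|t|$ gives the third bound. For small $\epsilon_0$ it forces $s$ to have the
sign of $t$. Inserting \eqref{s-est} into $y=x+sw$ gives \eqref{y-est}. If $t\ne0$, then
$y\in\Sigma$ by Lemma~\ref{lem-equiv}, and if $t=0$, then $y=x$.

Finally, $\mathcal T$ is $C^1$ jointly in $(u,s)$ and $(x,p,E,t)$, with derivatives bounded by a
polynomial in $R$. Its fixed point is interior, and $\|(\id-D\mathcal T)^{-1}\|\le2$. The third
assertion follows from the implicit function theorem and, for smooth data, by differentiating
the fixed-point equation repeatedly. \qed

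\section{Proofs in Section~\ref{sec-err}}\label{app-b}
We write $B(x,\delta)$ for the set of points of $\Sigma$ within Euclidean distance $\delta$ of
$x$. For small $\delta$, $\mu_1(B(x,\delta))$ is comparable to $\delta^m$, uniformly in $x$.

\begin{lemma}\label{lem-minor}
There is $c_0>0$ such that, with $\delta=c_0\sqrt h$, for all $x\in\Sigma$ and all Borel sets $A$,
\[
 Q(x,A)\ge c\,\delta^{-m}\mu_1\big(A\cap B(x,2\delta)\big).
\]
\end{lemma}
\begin{proof}
Fix $x$, and equip $T_x\Sigma$ with the inner product $(v,v')_x=v^Ta^{-1}v'$. Replace $(p,E)$ by
the variables
\[
 v=Pap\in T_x\Sigma,\qquad\lambda,\qquad E_0=E-V(x)-\tfrac12\lambda^T\Psi\lambda ,
\]
so that $E-H(x,p)=E_0-\frac12|v|_x^2$. On the set $\{|v|_x\le1,\ |\lambda|\le1,\ 2\le E_0\le3\}$,
their joint density is bounded below uniformly in $x$, and $E$ is bounded. In particular $t=\tau$
there when $h_0$ is small.

Fix such $\lambda$ and $E_0$, and regard $y$ as a function of $v$ in the unit ball. Since
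$y=x+\tau F w$, Proposition~\ref{prop-solve} shows that $y(v)$ is $C\tau$-Lipschitz and that
\[
 \Lambda(v):=\tau^{-1}P(y(v)-x)=(2E_0-|v|_x^2)\,v+\mathcal O(\tau).
\]
Hence $(\Lambda(v),v)_x>1$ on the unit sphere. By Brouwer's theorem, the range of $\Lambda$
contains the closed unit ball.

The map $y\mapsto P(y-x)$ is injective on $B(x,r_0)$ for some $r_0>0$ independent of $x$. Indeed,
if $y,y'\in B(x,r_0)$ have the same image, then $y-y'$ lies in the range of $a\nabla\xi$, while
$\xi(y)=\xi(y')$ gives $|\nabla\xi^T(y-y')|\le Cr_0|y-y'|$. For small $r_0$ this forces $y=y'$.
Consequently the range of $y(\cdot)$ contains $B(x,2\delta)$ if $c_0$ is small.

A $C\tau$-Lipschitz map increases $m$-dimensional measure by a factor of at most $(C\tau)^m$. So
$\{v:y(v)\in A\}$ has measure at least $c\tau^{-m}\nu(A\cap B(x,2\delta))$. It remains to
integrate over $\lambda$ and $E_0$.
\end{proof}

We deduce mixing by the method of Nash inequalities \cite{DSC}; see \cite{LM} for related
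estimates for the ball walk on a smooth manifold. Put
\[
 \mathcal D(\phi)=\delta^{-m}\iint_{|x-y|\le\delta}(\phi(x)-\phi(y))^2\,d\mu_1(x)\,d\mu_1(y).
\]
If $|x-y|\le\delta$, every point of $B(x,\delta)$ is within $2\delta$ of $y$. So
Lemma~\ref{lem-minor} also gives $Q^2(x,A)\ge c\delta^{-m}\mu_1(A\cap B(x,\delta))$. By
reversibility,
\begin{equation}\label{dirichlet}
 \langle\phi,\phi-Q\phi\rangle\ge c\,\mathcal D(\phi),\qquad
 \|\phi\|_2^2-\|Q\phi\|_2^2\ge c\,\mathcal D(\phi).
\end{equation}
Choose finitely many bi-Lipschitz charts $X_i:[0,1]^m\to\Sigma_i\subset\Sigma$ such that the
images of the open cube cover $\Sigma$. In each chart, $\mu_1$ is comparable to Lebesgue measure.
Divide $[0,1]^m$ into $J^m$ equal cubes, and let $\phi_{i,J}$ be the function on $\Sigma_i$
obtained by averaging $\phi\circ X_i$ over each of them.

\begin{lemma}\label{lem-nash}
For all $\phi\in L^2(\mu_1)$ and all integers $1\le J\le1/\delta$,
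\begin{gather}
 \int_{\Sigma_i}(\phi-\phi_{i,J})^2d\mu_1\le C(J\delta)^{-2}\mathcal D(\phi),\label{local}\\
 \|\phi\|_2^2\le C(J\delta)^{-2}\mathcal D(\phi)+C_2J^m\|\phi\|_{L^1(\mu_1)}^2,\qquad
 \Var(\phi)\le C\delta^{-2}\mathcal D(\phi).\label{nash}
\end{gather}
\end{lemma}
\begin{proof}
Work in a chart, and let $I$ be one of the small cubes. For $\theta,\theta'\in I$ put
$\theta_j=\theta+\frac jM(\theta'-\theta)$, where $M=\lceil C/(J\delta)\rceil$ is so large that
the images of $\theta_j$ and $\theta_{j+1}$ in $\Sigma$ are within distance $\delta$. We have
\[
 (\phi(\theta)-\phi(\theta'))^2\le M\sum_{j<M}(\phi(\theta_j)-\phi(\theta_{j+1}))^2 ,
\]
and the linear map $(\theta,\theta')\mapsto(\theta_j,\theta_{j+1})$ has determinant $M^{-m}$. Hence
\[
 \int_I(\phi-\phi_{i,J})^2=\frac{J^m}2\iint_{I\times I}(\phi(\theta)-\phi(\theta'))^2
 \le J^mM^{m+2}\iint_{\substack{I\times I\\|X_i(\theta)-X_i(\theta')|\le\delta}}
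 (\phi(\theta)-\phi(\theta'))^2 .
\]
Since $J^mM^{m+2}\le C\delta^{-m}(J\delta)^{-2}$, summing over $I$ proves \eqref{local}. The first
inequality in \eqref{nash} follows because
$\int\phi_{i,J}^2\le J^m\sum_I(\int_I|\phi|)^2\le CJ^m\|\phi\|_{L^1(\mu_1)}^2$.

For $J=1$ the functions $\phi_{i,1}$ are constants. If the interiors of $\Sigma_i$ and $\Sigma_j$
meet, then \eqref{local} gives $(\phi_{i,1}-\phi_{j,1})^2\le C\delta^{-2}\mathcal D(\phi)$. As
$\Sigma$ is connected, this extends to all pairs $i,j$, and the variance bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mix}]
Let $\phi_x=\mathbf 1_{B(x,\delta)}/\mu_1(B(x,\delta))$. Lemma~\ref{lem-minor} and reversibility give
\begin{equation}\label{piece}
 Q^{l+1}(x,\cdot)\ge c_1\,(Q^l\phi_x)\,\mu_1\qquad\text{for all }l\ge0 .
\end{equation}
The sequence $b_l=\|Q^l\phi_x\|_2^2$ is nonincreasing, and $\|Q^l\phi_x\|_{L^1(\mu_1)}=1$. By
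\eqref{dirichlet} and \eqref{nash},
\[
 b_{l+1}\le\big(1-c(J\delta)^2\big)b_l\qquad\text{whenever }b_l\ge2C_2J^m .
\]
So at most $C(J\delta)^{-2}$ steps are needed to pass from $b_l\le2C_2(2J)^m$ to $b_l\le2C_2J^m$.
Let $J_0$ be the largest power of two not exceeding $1/\delta$. After enlarging $C_2$ we have
$b_0\le2C_2(2J_0)^m$. Summing over $J=J_0,J_0/2,\dots,1$, we obtain $b_l\le2C_2$ after
$C\delta^{-2}$ steps.

By \eqref{dirichlet} and the variance bound in \eqref{nash}, $Q$ contracts functions of mean zero
in $L^2(\mu_1)$ by the factor $1-c\delta^2$. Hence there is $l_0\le C/h$ such that
$\|Q^{l_0}\phi_x-1\|_2\le\frac12$ for all $x$. For any $x,x'$ this implies
$\int\min\{Q^{l_0}\phi_x,Q^{l_0}\phi_{x'}\}\,d\mu_1\ge\frac12$. By \eqref{piece}, the measures
$Q^{l_0+1}(x,\cdot)$ and $Q^{l_0+1}(x',\cdot)$ have a common part of mass at least $c_1/2$.
Therefore $Q^{l_0+1}$ reduces the oscillation of bounded functions by the factor $1-c_1/2$. Since
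$Q$ does not increase oscillation and preserves $\mu_1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-mix}, the function
\begin{equation}\label{chi}
 \chi=\sum_{l\ge0}Q^l(f-\overline f)
\end{equation}
satisfies $\|\chi\|_\infty\le C/h$ and $\chi-Q\chi=f-\overline f$. Thus
\[
 M_n=h\sum_{l=0}^{n-1}\big(f(x^{(l)})-\overline f\big)+h\chi(x^{(n)})-h\chi(x^{(0)})
\]
is a martingale with $M_0=0$, and $T(\widehat f_n-\overline f)=M_n+\mathcal O(1)$. Taking
expectations proves the first estimate.

Let $n_0=\lceil1/h\rceil$. The formula for $M_n$ shows that $|M_{n+i}-M_n|\le C$ for
$0\le i\le n_0$. So $Z_j=M_{jn_0}$ is a martingale with increments bounded by $C$, and
\[
 |T(\widehat f_n-\overline f)-Z_j|\le C,\qquad j=\lfloor n/n_0\rfloor\le T .
\]
Since $\E Z_j^2\le Cj$, the second estimate follows for $T\ge1$, and it is trivial for $T<1$.

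The maximal Azuma--Hoeffding inequality gives
$\mathbf P(\max_{i\le j}|Z_i|>b)\le2e^{-cb^2/j}$. If $Tr\ge2C$, we take $b=Tr/2$ and obtain the
third estimate. If $Tr<2C$, that estimate is trivial, because only $r\le2$ matters and then $Tr^2$
is bounded. Finally, take $j=2^i$ and $b=C'(2^i\ln i)^{1/2}$ with $C'$ large. The probabilities are
summable in $i$, and the Borel--Cantelli lemma gives the fourth estimate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-weak}]
Regard $y$ as a function of $(x,p,E,t)$. By Proposition~\ref{prop-solve} and Taylor's theorem in $t$,
\[
 \psi(y)=\sum_{i=0}^{2\kappa+1}t^ic_i(x,p,E)+\mathcal O(t^{2\kappa+2}R^{\,n_\kappa})
\]
for some $n_\kappa$. The $c_i$ are linear in $\psi$ and smooth, with derivatives bounded by
polynomials in $R$. Under \eqref{draw} we have $R^2\le C(1+|\eta|^2+\zeta)$, so $\E c_i$ is a smooth
function of $x$. The event $t\ne\tau$ has probability at most $Ce^{-c\tau^{-1/2}}$. Hence replacing
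$t$ by $\tau$ in the sum changes the expectation by $\mathcal O(h^{\kappa+1})$.

The fixed-point equations are invariant under the simultaneous change of sign of $p,t,u,s$, and this
leaves $y$ unchanged. Thus $c_i(x,-p,E)=(-1)^ic_i(x,p,E)$, and $\E c_i=0$ for odd $i$. The expansion
follows, with $\mathcal A_j\psi=(\beta/2)^{2j}\E c_{2j}$. By Theorem~\ref{thm-exact}, every
$\mathcal A_j$ is symmetric in $L^2(\mu_1)$ and $\int\mathcal A_j\psi\,d\mu_1=0$.

By \eqref{y-est}, $\partial_ty|_{t=0}=2\beta^{-3/2}\zeta P\sigma\eta$. Since $\E\zeta^2=2$ and
$PaP^T=Pa$, the operator $\mathcal A_1$ is a second order differential operator with leading
coefficient $\beta^{-1}Pa$, and $\mathcal A_11=0$. Hence $Y=\mathcal A_1-\mathcal L$ is a vector field
on $\Sigma$ which is symmetric in $L^2(\mu_1)$. But
\[
 \langle Y\psi,\psi'\rangle+\langle\psi,Y\psi'\rangle=\langle Y(\psi\psi'),1\rangle
 =\langle\psi\psi',Y1\rangle=0 ,
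\]
so $Y$ is also antisymmetric. Therefore $Y=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-gap}]
Testing with an eigenfunction of $\mathcal L$ and using Proposition~\ref{prop-weak} gives
$\limsup_{h\to0}\gap(Q)/h\le K$. For the converse we use a compactness argument in the spirit of
\cite{BBM}. Suppose that, along a sequence $h\to0$, functions $\phi_h$ of mean zero and norm one satisfy
$h^{-1}\langle\phi_h,\phi_h-Q\phi_h\rangle\to K'<\infty$. By \eqref{dirichlet} and \eqref{local}, for
each $J$ the restrictions of $\phi_h$ to $\Sigma_i$ are eventually within $C/J$ of a bounded subset of a
finite-dimensional space. So a subsequence converges in $L^2(\mu_1)$ to some $\phi$ of mean zero and
norm one.

For smooth $\psi$, the Cauchy--Schwarz inequality for the nonnegative form of $(\id-Q)/h$ gives in the limit
\[
 \langle\phi,-\mathcal L\psi\rangle^2\le K'\langle\psi,-\mathcal L\psi\rangle
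 \le\frac{K'}K\|\mathcal L\psi\|_2^2 .
\]
The functions $-\mathcal L\psi$ are dense among those of mean zero. Letting them tend to $\phi$ gives
$K'\ge K$.

Put $f_0=f-\overline f$. For $i\le j$, two applications of Proposition~\ref{prop-mix} show that
$\E[f_0(x^{(i)})f_0(x^{(j)})]$ differs from $\langle f_0,Q^{j-i}f_0\rangle$ by at most
$C\|f\|_\infty^2e^{-cih}e^{-c(j-i)h}$. Let $\varsigma$ be the spectral measure of $f_0$ for $Q$. Its mass
is $\Var(f)$, and summation gives
\[
 \E|\widehat f_n-\overline f|^2=\int\frac1{n^2}\sum_{i,j=0}^{n-1}\vartheta^{|i-j|}\,d\varsigma(\vartheta)
 +\mathcal O\Big(\frac{\|f\|_\infty^2}{T^2}\Big).
\]
The integrand is at most $2/(n(1-\vartheta))$ for $0\le\vartheta<1$, and at most $1/n$ for
$-1\le\vartheta<0$. For small $h$ it is therefore at most $2/(n\gap(Q))\le2A/(KT)$ on the support of
$\varsigma$, which proves the upper bound.

The same formula shows that $T\,\E|\widehat f_n-\overline f|^2$ tends to
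$h\int\frac{1+\vartheta}{1-\vartheta}\,d\varsigma$ as $n\to\infty$. If $\mathcal Lf=-Kf$ and $f\neq0$, the
mean of $\vartheta$ under $\varsigma/\Var(f)$ is $1-Kh+\mathcal O(h^2)$. By Jensen's inequality the limit is
at least $2\Var(f)/K-\mathcal O(h)$, which matches the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Near $\Sigma$, the flow that defines $\Theta$ satisfies
$\frac d{ds}|\xi|^2=-2\xi^T\Psi\xi\le-c|\xi|^2$ and has speed at most $C|\xi|$. Hence
$|\Theta(y')-y'|\le C|\xi(y')|$ for $y'$ near $\Sigma$. With Proposition~\ref{prop-solve} we get
\begin{equation}\label{coupling}
 |\Theta(y_N)-y|\le C|y_N-y|\le C\epsilon(C_1\epsilon)^N .
\end{equation}
Let $\widetilde Q$ be the kernel of \eqref{truncated}. We use the Poisson equation argument of \cite{MST}.
If a bounded function $\psi$ satisfies $\|\widetilde Q\psi-\psi-h(f-\overline f)\|_\infty\le h\Delta$, then
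\begin{equation}\label{mst}
 \Big|T(\widehat f_n-\overline f)+\widetilde M_n\Big|\le2\|\psi\|_\infty+T\Delta,\qquad
 \widetilde M_n=\sum_{l=0}^{n-1}\big(\psi(x^{(l+1)})-\widetilde Q\psi(x^{(l)})\big),
\end{equation}
and $\widetilde M_n$ is a martingale with mean zero.

For the first assertion we construct correctors as in weak backward error analysis \cite{DF}. Since
$\mathcal L$ is elliptic and symmetric on the compact connected manifold $\Sigma$, the equations
\[
 \mathcal L\psi_0=f-\overline f,\qquad
 \mathcal L\psi_j=-\sum_{i=1}^j\mathcal A_{i+1}\psi_{j-i}\quad(1\le j<\kappa)
\]
have smooth solutions, because their right sides have mean zero by Proposition~\ref{prop-weak}. The
function $\psi=\sum_{j<\kappa}h^j\psi_j$ is bounded in $C^1$ uniformly in $h$, and
$Q\psi-\psi=h(f-\overline f)+\mathcal O(h^{\kappa+1})$. By \eqref{coupling} and \eqref{eps},
\[
 |\widetilde Q\psi-Q\psi|\le C\,\E(\tau R^3)^{2\kappa+2}\le Ch^{\kappa+1}.
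\]
So \eqref{mst} holds with $\Delta=Ch^\kappa$. Moreover, \eqref{y-est}, \eqref{eps} and \eqref{coupling}
give $\E|x^{(l+1)}-x^{(l)}|^2\le Ch$, whence $\E\widetilde M_n^2\le CT$. Both estimates follow for
$T\ge1$, and they are trivial for $T<1$.

For the second assertion, constants may depend on $h$ and $f$. Fix $(\eta,\zeta)$. By \eqref{draw} and
the third part of Proposition~\ref{prop-solve}, $y$ is a Lipschitz function of $x\in\Sigma$, with a
constant bounded by a polynomial in $|\eta|$ and $\zeta$. Hence $Q$ increases Lipschitz constants by a
factor of at most some $L\ge1$. Together with Proposition~\ref{prop-mix}, this gives for $0<\alpha<1$
\[
 |Q^lf(x)-Q^lf(x')|\le C\min\{e^{-clh},L^l|x-x'|\}
 \le C\big(e^{-(1-\alpha)ch}L^\alpha\big)^l|x-x'|^\alpha .
\]
For small $\alpha$ the right side is summable in $l$, so the function $\chi$ in \eqref{chi} is
$\alpha$-H\"older. Since $C_1\epsilon\le\frac12$, \eqref{coupling} gives
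$\|\widetilde Q\chi-Q\chi\|_\infty\le C2^{-\alpha N}$. Thus \eqref{mst} holds with $\psi=-h\chi$ and
$\Delta=C2^{-\alpha N}$. The increments of $\widetilde M_n$ are bounded, so $\E\widetilde M_n^2\le Cn$,
and the assertion follows.
\end{proof}

\end{document}
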